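# An exotic symmetry of graded classical r-matrices, and complete solution of a multi-species, multi-state boson tunneling model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graded solutions of the classical Yang–Baxter equation admit symmetries which depend on the spectral parameter. Links used the simplest of these to construct an integrable model of $L$ boson species tunneling between two wells. Here the model is extended to bosons with $p$ internal states on a ring of $n$ wells, and one conserved operator is constructed for each degree of freedom. For $N$ bosons the spectral problem is reduced, without nesting, to $N$ polynomial equations in $N$ unknowns. Their solutions are proved to be in bijection with the simultaneous eigenstates, for every non-zero interaction strength and arbitrary well potentials, and the wave functions are given explicitly. For two wells the model is self-adjoint for all $L$ and $p$. In that case all solutions are real and simple, and the norms are expressed through a single determinant.

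## 1. Introduction

A solution of the classical Yang–Baxter equation yields commuting operators of Gaudin type, whether or not it is skew-symmetric. The external fields which may be added to these operators are its symmetries, or shift elements [1]. Links [2] identified a $gl(2)$ solution with an *exotic* symmetry, one that depends on the spectral parameter. From it he deduced the integrability of the two-well, $L$-species Hamiltonian

$$H_0=U(N_A-N_B)^2+\mu(N_A-N_B)+\sum_{j=1}^L\mathcal E_j\big(b^\dagger_{j,A}b_{j,B}+b^\dagger_{j,B}b_{j,A}\big).\tag{1}$$

He also derived Bethe Ansatz equations, under a non-degeneracy assumption on their roots. Eigenstates have since been obtained by the methods of [3,4], and (1) has been recast as a model for one species on a bipartite graph [5,6]. These solutions all rest on $sl(2)$.

The model treated below has canonical boson operators $b_{j\alpha a}$. Here $j=1,\dots,L$ labels the species, $\alpha=1,\dots,p$ the internal state, and $a\in\mathbb Z_n$ the well, with $n\ge2$. The Hamiltonian is

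$$H=\frac g2\sum_{a}\sum_{j,k,\alpha,\beta}b^\dagger_{j\alpha a}b^\dagger_{k\beta a}b_{k\alpha a}b_{j\beta a}+\sum_{j,\alpha,a}\Big(\mu_a\,b^\dagger_{j\alpha a}b_{j\alpha a}+\mathcal E_jt_\alpha\,b^\dagger_{j\alpha a}b_{j\alpha,a+1}\Big).\tag{2}$$

The interaction exchanges the internal states of two bosons in the same well. Set $d=np$ and $\varepsilon_j=\mathcal E_j^n$. The parameters may be complex, and the only assumptions are

$$g\neq0,\qquad \varepsilon_1,\dots,\varepsilon_L\ \text{distinct and non-zero},\qquad t_1^n,\dots,t_p^n\ \text{distinct and non-zero}.\tag{3}$$

The last of these will be removed for the energy spectrum.

For $n=2$ and real parameters, (2) is self-adjoint. The choice $p=1$, $t_1=1$, $g=4U$, $\mu_0=-\mu_1=\mu$ gives $H=H_0+UN(N-2)$, where $N$ is the total particle number. The interaction is invariant under independent unitary rotations of $\alpha$ in the two wells. By the singular value decomposition, (2) therefore also describes $L$ species on any weighted bipartite graph with $p+p$ vertices, and $L=1$ gives the model of [5,6]. When $L,p\ge2$ the interaction is no longer a function of the well populations.

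For $n\ge3$ the tunneling is unidirectional. The case $L=p=1$ is the lattice model of [7,8], which arises from engineered loss [9]. Related systems include a mixture of two counter-propagating species [10], discretisations of the matrix nonlinear Schrödinger equation [11], and matrix Bose gases in the continuum [12].

The $r$-matrix behind (2) is known [13,14], and its Gaudin operators belong to the cyclotomic Gaudin algebras of Vicedo and Young [15]. Their Bethe Ansatz requires the external field to lie in the Cartan part of a triangular decomposition preserved by the grading. For (2) this would force the tunneling to vanish. The main objective below is to solve (2) in the presence of tunneling, for all $n,p,L$ and all particle numbers, with a proof that no state is missing and no solution is spurious.

The resulting equations generalise the eigenvalue-based equations known for $sl(2)$ [3,16,17]. A different elimination of nesting, for ungraded models, is given in [18]. The main tool is the classical limit of the Dunkl operators of [19,20], whose connection with Gaudin operators and Calogero–Moser systems is developed in [21–23].

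In Sect. 2 commuting operators are constructed which remain finite when inhomogeneities coincide. In Sect. 3 they are applied to (2). The solution is stated there, developed first for $N$ distinct species, and then proved in general. Sect. 4 contains closing remarks.

## 2. Commuting operators from the classical Yang–Baxter equation

Let $\omega=e^{2\pi i/n}$, and let $V$ be a vector space with an operator $\sigma$ satisfying $\sigma^n=I$. With $P$ the permutation operator on $V\otimes V$, set

$$P^{(l)}_{12}=\sigma_1^l\sigma_2^{-l}P,\qquad r_{12}(u,v)=\frac1n\sum_{l\in\mathbb Z_n}\frac{u}{u-\omega^lv}P^{(l)}_{12}.$$

For $n=2$ and $\sigma=\mathrm{diag}(1,-1)$ this is one half of the solution used in [2]. In general it satisfies

$$[r_{12}(u,v),r_{23}(v,w)]-[r_{21}(v,u),r_{13}(u,w)]+[r_{13}(u,w),r_{23}(v,w)]=0.\tag{4}$$

Indeed $P/(u-v)$ satisfies (4), and so does $uP/(u-v)$, since every term acquires the factor $uv$. Evaluating this identity at $(u,\omega^lv,\omega^mw)$, conjugating by $\sigma_2^{-l}\sigma_3^{-m}$, and summing over $l,m$ gives (4).

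Since $P_{21}^{(-l)}=P_{12}^{(l)}$,

$$r_{12}(u,v)+r_{21}(v,u)=\Pi P,\qquad \Pi=\frac1n\sum_l\sigma_1^l\sigma_2^{-l}.\tag{5}$$

Here $\Pi$ projects onto the subspace where $\sigma_1=\sigma_2$. The operator $\Pi P$ commutes with each $P_{12}^{(l)}$, so $[r_{12}(u,v),r_{21}(v,u)]=0$.

### 2.1. Symmetries

Let $M$ be a function of $\sigma$, and let $K$ satisfy $\sigma K=\omega K\sigma$. Then $J(u)=M+uK$ obeys the symmetry condition

$$[J_2(v),r_{12}(u,v)]=[J_1(u),r_{21}(v,u)].\tag{6}$$

To see this, note that the terms containing $K$ on either side equal

$$\frac1n\sum_l\frac{uv}{u-\omega^lv}(K_2-\omega^lK_1)P_{12}^{(l)}.$$

Because $M_1+M_2$ commutes with $P_{12}^{(l)}$, the terms containing $M$ differ by $[M_2,\Pi P]=(M_2-M_1)\Pi P=0$.

Take non-zero $z_1,\dots,z_N$ such that the $x_i=z_i^n$ are distinct. By (4)–(6), the operators

$$T_i=J_i(z_i)+g\sum_{k\ne i}\Big(r_{ik}(z_i,z_k)-\frac{x_i}{x_i-x_k}\Big)$$

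on $V^{\otimes N}$ commute, and

$$\sum_iT_i=\sum_i(M_i+z_iK_i)+g\sum_{i<k}(\Pi_{ik}P_{ik}-I).\tag{7}$$

### 2.2. Coinciding inhomogeneities

Bosons of the same species will have equal $z_i$, where the $T_i$ are singular. Combinations without poles are therefore needed.

Let $W$ be the group generated by the transpositions $s_{ik}$ of the variables and the substitutions $\xi_i:z_i\mapsto\omega^{-1}z_i$. Put $s_{ik}^{(l)}=\xi_i^l\xi_k^{-l}s_{ik}$. On $V^{\otimes N}$-valued functions, let $s_{ik}$ be accompanied by $P_{ik}$, and $\xi_i$ by $\sigma_i$. Then $wT_iw^{-1}=T_{w(i)}$ for $w\in W$.

Let $W$ also act on $\mathbb C(z)[\lambda_1,\dots,\lambda_N]$, with the $s_{ik}$ permuting the $\lambda_i$ and the $\xi_i$ fixing them. Writing $\mu(\omega^a)=\mu_a$, the classical Dunkl operators on this ring are

$$Y_i=\frac1{z_i}\big(\lambda_i-\mu(\xi_i)\big)+\frac gn\sum_{k\neq i}\sum_l\frac1{z_i-\omega^lz_k}\big(1-s_{ik}^{(l)}\big).\tag{8}$$

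Replacing $\lambda_i$ by $T_i$ gives operators on vector-valued functions,

$$y_i=K_i+\frac1{z_i}\big(M_i-\mu(\xi_i)\big)+\frac gn\sum_{k\neq i}\sum_l\frac1{z_i-\omega^lz_k}\big(P_{ik}^{(l)}-s_{ik}^{(l)}\big).\tag{9}$$

These preserve Laurent polynomials, because $s_{ik}^{(l)}f=P_{ik}^{(l)}f$ on the hyperplane $z_i=\omega^lz_k$. If $f$ is $W$-invariant then $w\big(R(z,T)f\big)=(wR)(z,T)f$ for every $R\in\mathbb C(z)[\lambda]$. Hence

$$y_i\big(R(z,T)f\big)=(Y_iR)(z,T)f.\tag{10}$$

For a polynomial $h$ and an integer $m\ge0$, define

$$R_{h,m}=\sum_ih(x_i)z_i^m\,Y_i^m1,\qquad \mathcal I_{h,m}(z)=R_{h,m}(z,T).\tag{11}$$

The $\mathcal I_{h,m}(z)$ commute with one another. They are $W$-invariant, since transpositions permute the $Y_i$ and $\xi_kY_i\xi_k^{-1}=\omega^{\delta_{ik}}Y_i$.

**Lemma.** *For finite-dimensional $V$, each $\mathcal I_{h,m}(z)$ is a Laurent polynomial in $z$.*

*Proof.* Write $\mathcal I=\mathcal I_{h,m}$. By (10), $\mathcal If$ is a Laurent polynomial whenever $f$ is an invariant polynomial.

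The poles to be excluded lie on the hyperplanes $z_i=\omega^lz_k$, and by invariance it is enough to treat $z_1=z_2$. Let $\zeta$ be a generic point of this hyperplane, with stabiliser $\{1,s_{12}\}$. Restrict to the line $z(\eta)=\zeta+\eta(1,-1,0,\dots,0)$.

For vectors with $P_{12}v_\pm=\pm v_\pm$, set $f_0=v_++(z_1-z_2)v_-$. Choose an $s_{12}$-invariant polynomial $\chi$ which is non-zero at $\zeta$ and vanishes to high order at the other points of its orbit. The invariant function $\sum_ww(\chi f_0)$ agrees with $2\chi f_0$ to high order at $\zeta$. It follows that $\mathcal If_0$ is regular at $\eta=0$. Thus $\mathcal I$ has at most a simple pole there, and its residue satisfies $\rho(I+P_{12})=0$.

The transposes $T_i^{\rm t}$ are the operators of Sect. 2.1 for the data $(V^*,(\sigma^{-1})^{\rm t},M^{\rm t},K^{\rm t})$. No relation between $M$ and the $\mu_a$ has been used, so the same argument applies to $\mathcal I^{\rm t}$ and gives $(I+P_{12})\rho=0$. Therefore $P_{12}\rho P_{12}=\rho$.

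On the other hand, invariance gives $P_{12}\mathcal I(z(-\eta))P_{12}=\mathcal I(z(\eta))$, so $P_{12}\rho P_{12}=-\rho$. Hence $\rho=0$. $\square$

## 3. Integrable, multi-species, multi-state boson tunneling model

Let $V$ have the orthonormal basis $|\alpha,a\rangle$, with

$$\sigma|\alpha,a\rangle=\omega^{-a}|\alpha,a\rangle,\qquad M|\alpha,a\rangle=\mu_a|\alpha,a\rangle,\qquad K|\alpha,a+1\rangle=t_\alpha|\alpha,a\rangle.$$

Fix the number $N_j$ of bosons of each species. Divide $\{1,\dots,N\}$ into blocks $C_j$ of size $N_j$, and let $S$ be the group of permutations preserving each block. The corresponding sector of Fock space is

$$\mathcal H=(V^{\otimes N})^S,\qquad \dim\mathcal H=\prod_j\binom{N_j+d-1}{N_j}.$$

Let $z^\circ$ be the point with $z_i=\mathcal E_j$ for $i\in C_j$. Let $h_j$ be the polynomial of degree less than $L$ with $h_j(\varepsilon_k)=\delta_{jk}$. By the Lemma, the operators

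$$I_{j,m}=\mathcal I_{h_j,m}(z^\circ)$$

are well defined. They commute with one another and with $S$, so they act on $\mathcal H$. Note that $I_{j,0}=N_j$.

In first quantisation (2) reads $\sum_i(M_i+z^\circ_iK_i)+g\sum_{i<k}\Pi_{ik}P_{ik}$. Since $\sum_jh_j=1$, comparison with (7) gives

$$H=\sum_jI_{j,1}+\mu_0N+\tfrac12gN(N-1).\tag{12}$$

All the $I_{j,m}$ are therefore conserved.

Each $I_{j,m}$ is moreover a polynomial in the boson operators, the same in every sector. To see this, expand $y_i^m$ using (9) and move the group elements to the right, where they fix invariant functions. This expresses $\mathcal I_{h,m}$ as a sum of terms $X_C$ over sets $C$ of at most $m+1$ particles. Each $X_C$ involves only the variables and tensor factors in $C$, through a symmetric expression independent of $N$. The Lemma for $N=|C|$ and induction on $|C|$ show that each $X_C$ is a Laurent polynomial. Thus $I_{j,m}$ is a sum of $k$-body operators with $k\le m+1$.

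### 3.1. Exact solution

Set

$$A(\theta)=\prod_{a\in\mathbb Z_n}(\theta-\mu_a),\qquad F(\theta)=\prod_{\alpha=1}^p(\theta-t_\alpha^n),\qquad G(x)=\prod_{j=1}^L(x-\varepsilon_j)^{N_j}.$$

The unknown is a single polynomial $\varphi(x)$ of degree less than $N$. It defines an operator on Laurent polynomials $q(x)$ by

$$\Theta q=\varphi q-gxq'+gx\sum_{j=1}^LN_j\frac{q(x)-q(\varepsilon_j)}{x-\varepsilon_j}.\tag{13}$$

The spectral equations are

$$B(x):=F\big(x^{-1}A(\Theta)\big)1\equiv0\pmod{G(x)}.\tag{14}$$

Write $q_{j,r}$ for the coefficient of $(x-\varepsilon_j)^r$ in the Taylor series of $q$ at $\varepsilon_j$. Then (14) consists of the $N$ equations $B_{j,r}=0$ in the $N$ unknowns $\varphi_{j,r}$, where $0\le r<N_j$.

The eigenvalues will be expressed through the operators

$$\Theta_m=x^{\lfloor m/n\rfloor}(\Theta-\mu_m)x^{-\lfloor m/n\rfloor},\qquad D_m=\Theta_{m-1}\cdots\Theta_1\Theta_0,\qquad D_0=1,$$

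where the index of $\mu_m$ is taken modulo $n$.

For the wave functions, let $Y_i^\varphi$ denote (8) with $\lambda_i=\varphi(z_i^n)$. These operators preserve the Laurent polynomials in $z$. Define $\Psi_\varphi\in V^{\otimes N}$ by

$$\langle\alpha_1,a_1;\dots;\alpha_N,a_N|\Psi_\varphi\rangle=\Big(\prod_{i=1}^Ne_{\alpha_i,a_i}(Y_i^\varphi)\,1\Big)(z^\circ),\tag{15}$$

where

$$e_{\alpha,a}(\kappa)=\Big(\frac\kappa{t_\alpha}\Big)^a\prod_{\beta\ne\alpha}\frac{\kappa^n-t_\beta^n}{t_\alpha^n-t_\beta^n},\qquad0\le a<n.$$

Finally, introduce a state with all bosons in one well, and a Jacobian:

$$\Phi=\Big(\sum_\alpha\frac{t_\alpha^{1-n}}{F'(t_\alpha^n)}|\alpha,n-1\rangle\Big)^{\otimes N},\qquad \mathcal J(\varphi)=\prod_j\mathcal E_j^{N_j}\,\det\Big(\frac{\partial B_{j,r}}{\partial\varphi_{k,s}}\Big).$$

**Theorem.** *Assume (3).*

*(i) The $Ld$ conserved operators $I_{j,m}$ with $0\le m<d$ are algebraically independent on Fock space. Their number equals the number of degrees of freedom.*

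*(ii) The map $\varphi\mapsto\Psi_\varphi$ is a bijection from the solutions of (14) to the simultaneous eigenvectors of the $I_{j,m}$, $m\ge0$, in $\mathcal H$, taken up to scale. The eigenvalues of $I_{j,m}$ and $H$ are*

$$\Lambda_{j,m}=N_j\,(D_m1)(\varepsilon_j),\qquad E=\sum_jN_j\varphi(\varepsilon_j)+\tfrac12gN(N-1).\tag{16}$$

*The multiplicity of a solution equals the dimension of the corresponding generalised simultaneous eigenspace. In particular there are exactly $\dim\mathcal H$ solutions, counted with multiplicity.*

*(iii) If all solutions are simple, then*

$$\Phi=\sum_\varphi\frac{\Psi_\varphi}{\mathcal J(\varphi)}.\tag{17}$$

*(iv) If $n=2$ and the parameters are real, then all solutions are simple and real. The $\Psi_\varphi$ form an orthogonal basis of $\mathcal H$, with $\|\Psi_\varphi\|^2=\mathcal J(\varphi)\langle\Phi|\Psi_\varphi\rangle$.*

For the Hamiltonian (1), equation (14) takes the Riccati form

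$$\varphi^2-4Ux\varphi'+4Ux\sum_jN_j\frac{\varphi(x)-\varphi(\varepsilon_j)}{x-\varepsilon_j}\equiv\mu^2+x\pmod{G(x)}.$$

When all $N_j=1$ these are, up to scaling, the quadratic equations from which the Bethe equations of [2] were derived.

As an example take $n=N=2$, $L=p=t_1=1$ and $\mu_a=0$, and write $\varphi=\varphi_0+\varphi_1(x-\varepsilon)$. The equations are $\varphi_0^2+g\varepsilon\varphi_1=\varepsilon$ and $(2\varphi_0+g)\varphi_1=1$. With $E=2\varphi_0+g$ they give

$$(E-g)\big(E(E-g)-4\varepsilon\big)=0,$$

which is the characteristic equation of $H$. For $E=g$ one finds $\Psi_\varphi=|00\rangle-|11\rangle$ and $\mathcal J=-2$, in agreement with (iv).

### 3.2. $N$-species case

The first step is to construct an eigenfunctional for every $\varphi$, while the $x_i$ are distinct.

Consider the auxiliary space $\mathbb C[\kappa]$, with $\sigma\kappa^m=\omega^m\kappa^m$, $M=\mu(\sigma)$, and $K$ multiplication by $\kappa$. A tilde will mark the operators of Sect. 2 acting on its tensor power $\mathbb C[\kappa_1,\dots,\kappa_N]$. The operator $\tilde{\mathcal I}_{h,m}$ raises the degree by at most $m$. The Lemma therefore applies to it, through the quotients $\mathbb C[\kappa]/(\kappa^k)$ with $k$ large.

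Define $\pi:\mathbb C[\kappa]\to V^*$ by

$$\pi(\kappa^m)=\sum_\alpha t_\alpha^m\langle\alpha,m|.$$

Then $\pi(e_{\alpha,a})=\langle\alpha,a|$, so $\pi$ is onto, and its kernel is generated by $F(\kappa^n)$. It intertwines $\sigma,M,K$ with $(\sigma^{-1})^{\rm t},M^{\rm t},K^{\rm t}$. Its tensor power, also denoted $\pi$, consequently satisfies

$$\pi(\tilde{\mathcal I}_{h,m}f)=\pi(f)\,\mathcal I_{h,m}.\tag{18}$$

Now $\tilde T_i$ equals $z_i\kappa_i$ plus an operator which preserves the degree. Hence the vectors $\tilde T_1^{m_1}\cdots\tilde T_N^{m_N}1$ form a basis. So there is a unique linear functional $\ell_{\varphi,z}$ with

$$\ell_{\varphi,z}(1)=1,\qquad \ell_{\varphi,z}\circ\tilde T_i=\varphi(x_i)\,\ell_{\varphi,z}.$$

By (9), $\tilde y_i$ acts as multiplication by $\kappa_i$ on functions independent of $z$. The constant function $1$ is $W$-invariant, and the substitution $\lambda_i=\varphi(x_i)$ commutes with $W$. Repeated use of (10) therefore gives

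$$\ell_{\varphi,z}(f)=\big(f(Y_1^\varphi,\dots,Y_N^\varphi)\,1\big)(z),\tag{19}$$

for any ordering of the factors in each monomial. Also, by (11),

$$\ell_{\varphi,z}(\tilde{\mathcal I}_{h,m}f)=\Big(\sum_ih(x_i)z_i^m(Y_i^\varphi)^m1\Big)\ell_{\varphi,z}(f).\tag{20}$$

The powers of $Y_i^\varphi$ reduce to operators in one variable, in the spirit of [24]. Let

$$\Theta^zq=\varphi q-gxq'+gx\sum_{k=1}^N\frac{q(x)-q(x_k)}{x-x_k},$$

which becomes (13) at $z=z^\circ$. The coefficients of $q$ are allowed to be symmetric Laurent polynomials in $x_1,\dots,x_N$. For $0\le a<n$, the identity

$$\frac1n\sum_l\frac{(\omega^lz_k)^{-a}}{z_i-\omega^lz_k}=\frac{z_i^{n-1-a}}{x_i-x_k}$$

shows that

$$Y_i^\varphi\big(z_i^{-a}q(x_i)\big)=z_i^{-a-1}\big((\Theta^z-\mu_a)q\big)(x_i).\tag{21}$$

Here the term $k=i$ in $\Theta^z$ cancels the derivative. In particular, $(Y_i^\varphi)^n$ acts on $q(x_i)$ as $x^{-1}A(\Theta^z)$.

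### 3.3. The general case

The right side of (19) is a Laurent polynomial in $z$. It thus defines a functional $\ell_\varphi$ at $z=z^\circ$, and (20) remains valid there. This functional is $S$-invariant and depends polynomially on $\varphi$. From (19)–(21),

$$\ell_\varphi(\tilde I_{j,m}f)=\Lambda_{j,m}\,\ell_\varphi(f),\qquad \ell_\varphi\big(\kappa_i^rF(\kappa_i^n)\big)=\mathcal E_j^{-r}(D_rB)(\varepsilon_j)\quad(i\in C_j).\tag{22}$$

Let $\mathcal U=\mathbb C[\kappa_1,\dots,\kappa_N]^S$, and let $\mathcal R$ be the polynomial ring in the $N$ unknowns $\varphi_{j,r}$. Define

$$\iota:\mathcal U\to\mathcal R,\qquad \iota(f)(\varphi)=\ell_\varphi(f).$$

It will be shown that $\iota$ is bijective, and that it carries the kernel of $\pi$ onto the ideal $\mathfrak b$ generated by the $B_{j,r}$, $r<N_j$.

*Triangularity.* Expanding (13) at $\varepsilon_j$ gives, for $r<N_j$,

$$(\Theta_mq)_{j,r}=g\varepsilon_j(N_j-1-r)\,q_{j,r+1}+\sum_{s\le r}\varphi_{j,r-s}\,q_{j,s}+\cdots.$$

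The omitted terms are constant multiples of the $q_{j,s}$ with $s\le r$ and of the $N_kq_{k,0}$. The first coefficient vanishes at $r=N_j-1$, so only $q_{k,s}$ with $s<N_k$ ever occur. Iteration yields, for $r<N_j$,

$$(D_rq)(\varepsilon_j)=c_{j,r}\,q_{j,r}+\cdots,\qquad c_{j,r}=(g\varepsilon_j)^r\frac{(N_j-1)!}{(N_j-1-r)!}\neq0.\tag{23}$$

Now the omitted terms are linear in the $q_{k,s}$ with $s<r$, and their coefficients are polynomials in the Taylor coefficients of $\varphi$ of order less than $r$.

The same formula holds for any product of $r$ of the operators $\Theta_m$. Applying it to $q=\Theta_01=\varphi-\mu_0$ gives

$$\Lambda_{j,r+1}=N_jc_{j,r}\,\varphi_{j,r}+\big(\text{a polynomial in the }\varphi_{k,s}\text{ with }s<r\big).\tag{24}$$

Hence the $\Lambda_{j,m}$ with $1\le m\le N_j$ freely generate $\mathcal R$.

*Bijectivity of $\iota$.* This follows from a leading-term argument, of the kind used for cyclic vectors in [25]. The part of $R_{h,m}$ of highest degree in $\lambda$ is $\sum_ih(x_i)\lambda_i^m$. Therefore

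$$\tilde I_{j,m}=\mathcal E_j^m\,p_{j,m}+(\text{terms raising the degree by less than }m),\qquad p_{j,m}=\sum_{i\in C_j}\kappa_i^m.\tag{25}$$

The power sums $p_{j,m}$ with $1\le m\le N_j$ freely generate $\mathcal U$. So the monomials in the corresponding $\tilde I_{j,m}$, applied to $1$, form a basis of $\mathcal U$. By (22), $\iota$ maps this basis to the monomials in the $\Lambda_{j,m}$, which form a basis of $\mathcal R$.

*The kernel.* Averaging over $S$ shows that $\pi$ maps $\mathcal U$ onto $\mathcal H^*$. The kernel $\mathcal K$ consists of the $S$-invariant elements of the ideal generated by the $F(\kappa_i^n)$. By (18) it is stable under the $\tilde I_{j,m}$, so $\iota(\mathcal K)$ is an ideal of $\mathcal R$. This ideal contains

$$\Gamma_{j,r}=\iota\Big(\sum_{i\in C_j}\kappa_i^rF(\kappa_i^n)\Big)=N_j\mathcal E_j^{-r}(D_rB)(\varepsilon_j),\qquad0\le r<N_j.\tag{26}$$

By (23) and induction on $r$, these elements generate $\mathfrak b$. Thus $\mathfrak b\subseteq\iota(\mathcal K)$.

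For the converse, fix $i$ and a monomial $f$, and consider the linear map

$$q\mapsto\big(f(Y^\varphi)\,q(x_i)\big)(z^\circ).$$

The $Y_k^\varphi$ commute with multiplication by symmetric Laurent polynomials in $x_1,\dots,x_N$. Such coefficients of $q$ may therefore be replaced by their values at $z^\circ$. This has two consequences:

- Since $\prod_k(x-x_k)$ vanishes at $x=x_i$, the map annihilates all multiples of $G$. It is thus a combination of the $q_{j,r}$, $r<N_j$, with coefficients in $\mathcal R$.
- By (19) and (21), its value at $q=B$ is $\ell_\varphi\big(fF(\kappa_i^n)\big)$.

This last quantity therefore lies in $\mathfrak b$, which proves $\iota(\mathcal K)=\mathfrak b$.

*Proof of (ii).* The above gives an isomorphism

$$\mathcal H^*\cong\mathcal R/\mathfrak b,\tag{27}$$

under which $I_{j,m}$ acts as multiplication by $\Lambda_{j,m}$. A vector in $\mathcal H$ is then a linear functional on the finite-dimensional algebra $\mathcal R/\mathfrak b$.

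The $\Lambda_{j,m}$ generate this algebra. So the simultaneous eigenvectors are precisely the non-zero multiples of its characters, namely the evaluations at solutions of (14). The generalised eigenspaces are dual to the local factors of the algebra, whose dimensions are by definition the multiplicities.

Evaluation at $\varphi$ is the functional $\ell_\varphi$. Its $S$-invariance, together with (19) and $\pi(e_{\alpha,a})=\langle\alpha,a|$, gives the components (15). The energy follows from (12) and $\Lambda_{j,1}=N_j(\varphi(\varepsilon_j)-\mu_0)$.

*Proof of (i).* Assign weight $m$ to $I_{j,m}$, and work in a sector with all $N_j\ge k$. Apply the monomials of weight at most $k$ in the $I_{j,m}$, $1\le m<d$, to $\pi(1)$. By (25), their leading terms are non-zero multiples of the corresponding products of power sums, taken modulo the $\kappa_i^d$.

In degree at most $N_j$, the symmetric polynomials in the variables of $C_j$ which vanish modulo the $\kappa_i^d$ are spanned by the monomial symmetric functions having a part $\ge d$. The products of power sums having a part $\ge d$ lie in this span, are independent, and are equally numerous. They are thus a basis for it, and the products with all parts less than $d$ remain independent in the quotient.

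Now write any polynomial relation among the operators in (i) with coefficients that are polynomials in the $I_{j,0}=N_j$. These coefficients vanish for all large $N_1,\dots,N_L$, so they are zero.

*Arbitrary $t_\alpha$.* The isomorphism $\mathcal U/\mathcal K\cong\mathcal R/\mathfrak b$ holds for every monic $F$, with $\mathcal K$ defined by the $F(\kappa_i^n)$. The characteristic polynomials of the operator (12) on $\mathcal U/\mathcal K$ and on $\mathcal H$ depend polynomially on the $t_\alpha$. They agree under (3), and so they agree always. Hence (14) and (16) give all energies, with their algebraic multiplicities, also when some $t_\alpha^n$ vanish or coincide. This covers bipartite graphs with degenerate spectra, such as the square lattice.

### 3.4. Overlaps and norms

The proof of (iii) adapts the classical argument for the Euler–Jacobi residue formula. Use $u_{j,m}=\mathcal E_j^{-m}\Lambda_{j,m}$, $1\le m\le N_j$, as generators of $\mathcal R$, and give $u_{j,m}$ weight $m$. By (25), $\iota$ maps the polynomials of degree at most $k$ onto those of weight at most $k$. On leading terms it acts by $p_{j,m}\mapsto u_{j,m}$.

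For $f\in\mathcal R$ set $\langle f\rangle=\pi(\iota^{-1}f)\,\Phi$. By Lagrange interpolation, the pairing of $\pi(\kappa^m)$ with one tensor factor of $\Phi$ is $\delta_{m,d-1}$ for $m<d$. Put $\nu=N(d-1)$. If $f$ has weight at most $\nu$, it follows that $\langle f\rangle$ is the coefficient of $\prod_i\kappa_i^{d-1}$ in $\iota^{-1}f$. In particular it depends only on the part of $f$ of weight $\nu$.

Let $\hat{\mathcal J}=\det(\partial\Gamma_{j,r}/\partial u_{k,s+1})$. By (23), (24) and (26), it equals $\mathcal J(\varphi)$ at each solution. The leading term of $\iota^{-1}\Gamma_{j,r}$ is $p_{j,d+r}$. So $\hat{\mathcal J}$ has weight $\nu$, and its leading term corresponds to

$$\prod_j\frac{\det(\partial p_{j,d+r}/\partial\kappa_i)}{\det(\partial p_{j,1+r}/\partial\kappa_i)}=\prod_j\binom{N_j+d-1}{N_j}\prod_{i=1}^N\kappa_i^{d-1},$$

where in each determinant $i\in C_j$ and $0\le r<N_j$. Hence $\langle\hat{\mathcal J}\rangle=\dim\mathcal H$.

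By successive divided differences, write

$$\Gamma(u)-\Gamma(u')=\mathsf M(u,u')(u-u'),\qquad \Delta=\det\mathsf M.$$

The total weight of $\Delta$ in $(u,u')$ is at most $\nu$. Its part of weight $\nu$ in $u$ is therefore independent of $u'$, and so $\langle\Delta(\cdot,u')\rangle$ is a constant $c$. Also $\Delta(u,u)=\hat{\mathcal J}(u)$, while $\Delta(u,u')=0$ for two distinct solutions.

Suppose all solutions are simple. Then the $\Psi_\varphi$ form a basis, so that $\Phi=\sum_\varphi\gamma_\varphi\Psi_\varphi$ and $\langle f\rangle=\sum_\varphi\gamma_\varphi f(\varphi)$. Taking $f=\Delta(\cdot,u')$ with $u'$ a solution gives $\gamma_\varphi\mathcal J(\varphi)=c$ for every $\varphi$. Taking $f=\hat{\mathcal J}$ then gives $c=1$. This proves (iii).

Finally let $n=2$, with real parameters. The $T_i$ are real symmetric for real $z$, and $R_{h,m}$ has real coefficients. By continuity the $I_{j,m}$ are real symmetric, and hence simultaneously diagonalisable. By (ii), every solution is then simple and the $\Psi_\varphi$ are orthogonal. The eigenvalues $\Lambda_{j,m}$ are real, and solving (24) recursively shows that $\varphi$ is real. Pairing (17) with the real vector $\Psi_\varphi$ gives the norm formula. This proves (iv). $\square$

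## 4. Conclusion

The tunneling model of [2] is the case $n=2$, $p=1$ of an integrable family associated with $gl(np)$. The whole family has been solved through the single congruence (14), with explicit wave functions and a proof of completeness. The condition (3) is the only restriction, and no assumption is made about the solutions themselves. For two wells the joint spectrum is simple at every real $g\neq0$ and every real bias. Multiplying each term of (17) by $e^{-iE\tau}$ then gives the exact evolution, in time $\tau$, of a state prepared in one well.

Species with equal $\mathcal E_j^n$, fermionic species, and the counter-propagating mixture of [10] are not covered. They involve representations of $gl(np)$ other than symmetric powers, and extending (14) to these remains open.

## References

[1] T. Skrypnyk, J. Phys. A 40 (2007) 13337.

[2] J. Links, Nucl. Phys. B 916 (2017) 117, arXiv:1607.05796.

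[3] P.W. Claeys, S. De Baerdemacker, D. Van Neck, Phys. Rev. B 93 (2016) 220503.

[4] T. Skrypnyk, Nucl. Phys. B 988 (2023) 116102.

[5] P.S. Isaac, J. Links, I. Lukyanenko, J.L. Werry, arXiv:2507.00483.

[6] J. Links, arXiv:2509.01989.

[7] A. Kundu, O. Ragnisco, J. Phys. A 27 (1994) 6335.

[8] M. Zheng, Y. Qiao, Y. Wang, J. Cao, S. Chen, Phys. Rev. Lett. 132 (2024) 086502.

[9] C. Ekman, E.J. Bergholtz, Phys. Rev. Res. 6 (2024) L032067.

[10] K. Lu, M. Xu, X.-P. Jiang, L. Pan, arXiv:2611.17928.

[11] A. Doikou, S. Sklaveniti, J. Phys. A 53 (2020) 255201.

[12] H. Köper, T. Gasenzer, arXiv:2604.27885.

[13] J. Avan, M. Talon, Nucl. Phys. B 352 (1991) 215.

[14] T. Skrypnyk, Nucl. Phys. B 913 (2016) 327.

[15] B. Vicedo, C.A.S. Young, J. Geom. Phys. 121 (2017) 247, arXiv:1611.09059.

[16] O. Babelon, D. Talalaev, J. Stat. Mech. (2007) P06013.

[17] O. El Araby, V. Gritsev, A. Faribault, Phys. Rev. B 85 (2012) 115130.

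[18] G. Arutyunov, H. Babujian, M. Gao, arXiv:2607.11617.

[19] C.F. Dunkl, E.M. Opdam, Proc. London Math. Soc. 86 (2003) 70.

[20] P. Etingof, V. Ginzburg, Invent. Math. 147 (2002) 243.

[21] E. Mukhin, V. Tarasov, A. Varchenko, Int. Math. Res. Not. (2014) 1174.

[22] C. Bonnafé, R. Rouquier, arXiv:1708.09764.

[23] M. Vasilyev, A. Zabrodin, A. Zotov, arXiv:1911.11792.

[24] A.N. Sergeev, A.P. Veselov, Int. Math. Res. Not. (2015) 10959.

[25] B. Feigin, E. Frenkel, L. Rybnikov, Duke Math. J. 155 (2010) 337.
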